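\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Once-reinforced walks on hyperbolic groups]{Law of large numbers and ballisticity for once-reinforced random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Once-Reinforced Random Walk (ORRW) on any Cayley graph of a non-elementary hyperbolic group. For every value of the reinforcement, the walk has a deterministic speed, and deviations from it are exponentially unlikely. Either the walk accumulates at every point of the Gromov boundary and has zero speed, or it has positive speed and satisfies a functional central limit theorem. The speed is continuous in the reinforcement, and is positive on an explicit interval. The main step is an exponential bound for regenerative times, which needs no smallness assumption on the interaction. The argument covers a larger class of self-interacting walks.
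\end{abstract}

\maketitle

\section{Introduction}

Once-Reinforced Random Walk (ORRW) was introduced by Davis \cite{Dav}. An edge has weight $1$ until it is first traversed and weight $a>0$ afterwards, and the walk chooses among the incident edges in proportion to their weights. Durrett, Kesten and Limic \cite{DKL} proved that on a regular tree, for every $a>1$, the walk has a positive speed and satisfies a functional central limit theorem (FCLT). See \cite{Zha} for large deviation bounds and \cite{CKS} for general trees. These works rely on the fact that every edge disconnects the graph.

Much less is known on graphs with cycles. There are recurrence results on ladders and cylinders \cite{Sel,KSS}. For $a$ close to $1$, Collevecchio and Tarr\`es proved transience on non-amenable graphs \cite{CT25}. In the same regime, transience and an invariance principle on $\Z^d$ were obtained by Elboim and Kozma for $d\ge6$ \cite{EK}, and by Collevecchio and Tarr\`es for $d\ge4$ \cite{CT26}. We refer to Section 1.3 of \cite{CT26} for a recent account. These results leave open whether the law of large numbers of \cite{DKL} survives, at arbitrary reinforcement, when the tree is replaced by a non-amenable graph with cycles.

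We prove that it does on all Cayley graphs of non-elementary hyperbolic groups. This includes one-ended graphs, such as those of surface groups and of cocompact lattices in real hyperbolic spaces. We also show that a weak form of directional transience already implies positive speed and a FCLT. This is the counterpart of the ballisticity conjecture for random walks in i.i.d.\ environments on $\Z^d$, a proof of which was recently announced in \cite{OAI}.

Let $\Gamma$ be a non-elementary word-hyperbolic group with identity $\id$. Let $S\not\ni\id$ be a finite symmetric generating set, and put $b=|S|$. The Cayley graph has edges $\{x,xs\}$, for $x\in\Gamma$ and $s\in S$. We write $d(x,y)$ for its metric, $|x|=d(\id,x)$, and $\partial\Gamma$ for the Gromov boundary.

Let $\bX=(X_n)_{n\ge0}$ be a nearest neighbour process with $X_0=\id$, law $\bP$, natural filtration $(\Fc_n)$ and range $R_n=\{X_0,\dots,X_n\}$. Denote by $N_n(x,s)$ the number of traversals of $\{x,xs\}$, in either direction, up to time $n$.

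\medskip
\noindent{\bf Assumption A.} There are $\kappa>0$, $M\in\N$ and a function $p\colon S\times\Z_+^S\to[\kappa,1]$ such that
\[
\bP(X_{n+1}=X_ns\mid\Fc_n)=p\big(s,N_n(X_n,\cdot)\big),
\]
and such that $p(s,\mathbf n)=1/b$ whenever all the entries of $\mathbf n$ are at least $M$.
\medskip

Besides ORRW, this covers walks whose edges are reinforced a bounded number of times, and excited random walks with the same finite stack of elliptic cookies at each vertex.

\begin{theorem}\label{main}
Under Assumption A, there is a constant $v\in[0,1]$ with the following property. For every $\eps>0$ there are $C,c>0$ such that
\begin{equation}\label{conc}
\bP\big(\big||X_n|-vn\big|\ge\eps n\big)\le Ce^{-cn}\qquad\text{for all }n.
\end{equation}
In particular $|X_n|/n\to v$ a.s. Moreover, exactly one of the following holds.
\begin{itemize}
\item[(a)] We have $v=0$, and a.s.\ every point of $\partial\Gamma$ is a limit point of $(X_n)$.
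\item[(b)] We have $v>0$, the walk converges a.s.\ to a point of $\partial\Gamma$, and for some $\sigma\in(0,\infty)$
\begin{equation}\label{fclt}
\left(\frac{|X_{\lfloor nt\rfloor}|-vnt}{\sigma\sqrt n}\right)_{t\in[0,1]}\Rightarrow(W_t)_{t\in[0,1]}
\end{equation}
in the Skorokhod topology, where $W$ is a standard Brownian motion.
\end{itemize}
\end{theorem}

Let $\rho<1$ be the spectral radius of simple random walk on the Cayley graph. For ORRW we obtain the following.

\begin{theorem}\label{orrw}
The conclusions of Theorem~\ref{main} hold for ORRW with any $a>0$. The speed $v(a)$ is a continuous function of $a\in(0,\infty)$. The set $\{a\colon v(a)>0\}$, on which \eqref{fclt} holds, is open and contains $(\rho,1/\rho)$.
\end{theorem}

\begin{remark}
We do not decide whether alternative (a) ever occurs. In particular, we do not prove that $v(a)>0$ for all $a$ when $\Gamma$ is one-ended. Theorem~\ref{orrw} shows that if there is a phase transition, then the speed has no jump there.
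\end{remark}

Several ingredients have known antecedents. The regeneration scheme is of the type introduced by Sznitman and Zerner \cite{SZ}, and renewal in cones was used by Ha\"issinsky, Mathieu and M\"uller \cite{HMM} for ordinary random walks on surface groups. The treatment of zero speed adapts an idea of Zerner \cite{Zer}. Lemma~\ref{routes} is a relative of the ``magic lemma'' of Benjamini and Schramm \cite{BS}, in the hyperbolic form used by Hutchcroft \cite{Hut}. The Appendix follows the approach of Mathieu and Sisto \cite{MS} to almost additive functionals. We prove the versions that we need.

\section{Regenerative times and outline of the proof of Theorem~\ref{main}}\label{outline}

We first list the geometric facts that we use (see \cite{BH,GH}, and \cite{Woe} for (H5)). Set
\[
(x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big).
\]
There is $\delta>0$ such that, for all vertices and all geodesics $[x,y]$,
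\begin{gather}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta,\label{four}\\
(x|y)_z\le d(z,[x,y])\le(x|y)_z+\delta.\label{near}
\end{gather}
Two geodesics of equal length from $\id$, with endpoints at distance $r$, are at all times within distance $r+O(1)$ of each other. The space $\overline\Gamma=\Gamma\cup\partial\Gamma$ is compact and metrizable, $\partial\Gamma$ is infinite, and the following hold.
\begin{itemize}
\item[(H1)] If $A,B\subset\Gamma$ have no common limit point in $\partial\Gamma$, then $(x|y)_\id$ is bounded on $A\times B$.
\item[(H2)] Let $U$ be a neighbourhood of $\xi\in\partial\Gamma$ and let $K>0$. There is an open neighbourhood $U'$ of $\xi$ such that, for $x,y\in U'\cap\Gamma$, we have $(x|y)_\id\ge K$ and every geodesic $[x,y]$ lies in $U$.
\item[(H3)] If $F\subset\overline\Gamma$ is closed and does not contain $\partial\Gamma$, and $U$ is open and meets $\partial\Gamma$, then $gF\subset U$ for some $g\in\Gamma$.
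\item[(H4)] A nearest neighbour path with $\liminf|x_n|/n>0$ converges to a point of $\partial\Gamma$.
\item[(H5)] The graph is non-amenable. Thus the transition operator of simple random walk has norm $\rho<1$ on $\ell^2(\Gamma)$, and for some $h>0$ the $r$-neighbourhood of any finite set $A$ has at least $(1+h)^r|A|$ points.
\end{itemize}
Property (H3) follows from the north--south dynamics of elements of infinite order, whose pairs of fixed points are dense in $\partial\Gamma\times\partial\Gamma$.

\begin{lemma}\label{cone}
There are a partition $\Gamma=Q\cup\Cc$, a generator $s_*\in S$ and points $\xi^\pm\in\partial\Gamma$ with the following properties. The set $Q$ is connected and contains $\id$. The set $\Cc$ contains a geodesic ray from $s_*$ to $\xi^+$. We have $\xi^+\notin\overline Q$ and $\xi^-\notin\overline\Cc$. Finally,
\begin{equation}\label{convex}
(q|q')_x\ge d(x,Q)-2\delta\qquad\text{for all }q,q'\in Q,\ x\in\Gamma.
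\end{equation}
\end{lemma}

\begin{proof}
Let $(\gamma_j)_{j\in\Z}$ be a geodesic from $\xi^-$ to $\xi^+$. Take a neighbourhood $U$ of $\xi^-$ whose closure misses $\xi^+$, take $U'$ as in (H2), and fix $o=\gamma_i\in U'$. Let $Q_0\subset U$ be the union of all geodesics from $o$ to points of $U'\cap\Gamma$. Let $j$ be the last index with $\gamma_j\in Q_0$, and put $Q=Q_0\cup\{\gamma_i,\dots,\gamma_j\}$ and $\Cc=\Gamma\setminus Q$. After a translation we may assume that $\gamma_j=\id$, and we set $s_*=\gamma_{j+1}$.

Each $q\in Q$ is joined to $o$ by a geodesic inside $Q$. Hence $(q|o)_x\ge d(x,Q)-\delta$ by \eqref{near}, and \eqref{convex} follows from \eqref{four}. The other properties hold by construction.
\end{proof}

We call $y\Cc$ the \emph{cone with apex $y$}. The apex does not belong to the cone. Define
\[
\bP^*=\bP(\,\cdot\mid X_1=s_*),\qquad\Delta=\inf\{n\ge1\colon X_n\in Q\}.
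\]
A time $t\ge1$ is an \emph{opening}, with apex $y=X_{t-1}$, if $X_t=ys_*$ and $R_{t-1}\cap y\Cc=\emptyset$.

The transition probabilities at a vertex depend only on the edges incident to it, and they lie in $[\kappa,1]$. This has three consequences.
\begin{itemize}
\item[(P1)] Given $\Fc_t$, on the event that $t$ is an opening with apex $y$, the path $(y^{-1}X_{t-1+j})_{j\ge0}$, stopped at its first return to $Q$, has the law of $\bX$ under $\bP^*$, stopped at $\Delta$.
\item[(P2)] Given $\Fc_t$, consider the finite or infinite paths $\omega$ from $\id$ such that $X_t\omega_j\notin R_t$ for all $j\ge m$. On this set of paths, the conditional law of $(X_t^{-1}X_{t+j})_j$ lies between $\kappa^m\bP$ and $\kappa^{-m}\bP$. Indeed, only the first $m$ transition probabilities can differ.
\item[(P3)] Almost surely, if some vertex is never visited, then every vertex is visited finitely often.
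\end{itemize}

The proof of Theorem~\ref{main} is organized around two conditions.
\begin{itemize}
\item[(D)] With positive probability, some point of $\partial\Gamma$ is not a limit point of $(X_n)$.
\item[(B)] For some $\alpha,K>0$ we have $\bP(|X_n|\ge\alpha n-K\text{ for all }n)>0$.
\end{itemize}
By (H4), condition (B) implies (D).

\begin{proposition}\label{criteria}
\emph{(i)} If \emph{(B)} fails, then \eqref{conc} holds with $v=0$.

\emph{(ii)} Condition \emph{(D)} implies \emph{(B)}.
\end{proposition}

\begin{theorem}\label{regen}
Assume \emph{(B)}. There are a.s.\ finite random times $1\le\tau_0<\tau_1<\cdots$ and a constant $L$ such that, with
\[
y_k=X_{\tau_k-1},\qquad g_k=y_{k-1}^{-1}y_k,\qquad t_k=\tau_k-\tau_{k-1},
\]
the following hold.
\begin{itemize}
\item[(i)] The pairs $(g_k,t_k)$, $k\ge1$, are i.i.d.
\item[(ii)] Both $\tau_0$ and $t_1$ have a finite exponential moment.
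\item[(iii)] The points $y_k$ are distinct, and $(y_i|y_k)_{y_j}\le L$ for $i<j<k$.
\item[(iv)] The variable $t_1$ is not a.s.\ a function of $g_1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If (B) fails, Proposition~\ref{criteria} gives \eqref{conc} and alternative (a).

Assume (B). By subadditivity, the limit $\ell=\lim_k\bE[d(y_0,y_k)]/k$ exists. By (iii) and \eqref{near}, the distinct points $y_0,\dots,y_k$ lie within distance $L+\delta$ of a geodesic $[y_0,y_k]$. Hence $\ell>0$. Since $|g_k|\le t_k$, the number $v=\ell/\bE[t_1]$ belongs to $(0,1]$. Set
\[
Z(j,k)=d(y_j,y_k)-v(\tau_k-\tau_j).
\]
This is a function of $(g_i,t_i)_{j<i\le k}$, and by (iii) it is additive up to an error $2L$. Proposition~\ref{append} in the Appendix gives an exponential bound for $\bP(\max_{k\le n}|Z(0,k)|\ge\eps n)$, and a FCLT for $Z(0,\cdot)$ with some variance $\sigma_*^2$. Conditioning on the sequence $(g_i)$ and using (iv), we get
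\[
\sigma_*^2\ge v^2\,\bE[\operatorname{Var}(t_1\mid g_1)]>0.
\]
If $\tau_k\le n<\tau_{k+1}$, then $k\le n$ and
\[
\big||X_n|-vn-Z(0,k)\big|\le2(\tau_0+t_{k+1}).
\]
Together with (ii), this proves \eqref{conc}. Moreover $\max_{k\le n}t_k=o(\sqrt n)$ and $\tau_k/k\to\bE[t_1]$ a.s. A random time change (Section 14 of \cite{Bil}) then gives \eqref{fclt}, with $\sigma^2=\sigma_*^2/\bE[t_1]$. Convergence to the boundary follows from (H4).
\end{proof}

The difficulty in Theorem~\ref{regen} is that a walk can leave a cone far from its apex, and can then visit cones that were to be used later. We make no attempt to control the shape of the range. Instead, we show that most points of \emph{any} finite set have an untouched cone nearby, and that little time can be lost at the remaining points.

\section{Routes and trials}\label{sec:routes}

\begin{definition}
Let $A\ni\id$ be a finite set and let $x\in A$. An \emph{$L$-route} for $(x,A)$ is a nearest neighbour path $x=z_0,z_1,\dots,z_k$, with $1\le k\le L$ and $z_k=z_{k-1}s_*$, such that $y=z_{k-1}$ satisfies the following.
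\begin{itemize}
\item[(R1)] The cone $y\Cc$ is disjoint from $A\cup\{z_0,\dots,z_{k-1}\}$.
\item[(R2)] If $d(x,Q)>L$, then $y\Cc\subset\Cc$ and $(q|w)_y\le L$ for all $q\in Q$ and $w\in y\Cc$.
\end{itemize}
\end{definition}

A route for $(x,A)$ is also a route for $(x,A')$ whenever $\{\id,x\}\subset A'\subset A$.

\begin{lemma}\label{routes}
For every $\eps>0$ there is $L=L(\eps)$ such that, for every finite $A\ni\id$, at most $\eps|A|$ points $x\in A$ have no $L$-route for $(x,A)$.
\end{lemma}

\begin{proof}
In this proof, $O(1)$ denotes quantities bounded independently of $A$ and $\eps$.

\emph{Step 1: three directions.} Take neighbourhoods of three boundary points, with disjoint closures. By (H1), there is $K_0$ such that $(x|x')_\id\le K_0$ whenever $x$ and $x'$ lie in two different ones. Fix $K_1>K_0+4\delta$. By (H2) and (H3), there is a cone $\Cc_i=f_i\Cc$ inside the $i$-th neighbourhood such that $(w|w')_\id\ge K_1$ for all $w,w'\in\Cc_i$. Put $w_i=f_is_*$ and
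\[
U_i=\{x\in\Gamma\colon(x|w_i)_\id\ge K_1-2\delta\}.
\]
Then $\Cc_i\subset U_i$ and $\id\notin U_i$. Two applications of \eqref{four} give
\begin{equation}\label{sep}
(x|x')_\id\le K_0+2\delta\qquad\text{for }x\in U_i,\ x'\in U_j,\ i\ne j.
\end{equation}
Call $z\in\Gamma$ \emph{blocked} if $A$ meets each of $zU_1,zU_2,zU_3$.

\emph{Step 2: there are $O(1)|A|$ blocked points.} Fix a spanning tree of the Cayley graph in which all paths from $\id$ areodesics of the graph, and let $[\id,x]$ denote the path to $x$ in this tree. Order $A$ arbitrarily. A vertex is \emph{owned} by the first $x\in A$, if any, such that $[\id,x]$ contains it. The vertices owned by $x$ form a final segment of $[\id,x]$. When this segment is not empty, let $\beta(x)$ be its first vertex.

Let $z$ be blocked, and choose $x_i\in A\cap zU_i$. By \eqref{sep} and \eqref{four}, at most one index satisfies $(x_i|\id)_z>K_0+3\delta$. After relabelling, $(x_1|\id)_z$, $(x_2|\id)_z$ and $(x_1|x_2)_z$ are all $O(1)$. Hence $z$ is within $O(1)$ of both $[\id,x_1]$ and $[\id,x_2]$, and
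\[
|x_i|=|z|+d(z,x_i)+O(1)\quad(i=1,2),\qquad(x_1|x_2)_\id=|z|+O(1).
\]
Fix an integer $k$ that is large compared with these error terms and with $\delta$. Discarding the $O(1)|A|$ points within distance $2k$ of $A$, we may assume that $|x_i|\ge|z|+k$ for $i=1,2$. Let $p_i$ be the vertex of $[\id,x_i]$ at level $|z|+k$, and let $x_i'$ be its owner. Then $(x_i|x_i')_\id\ge|z|+k$, so \eqref{four} gives
\[
(x_1'|x_2')_\id=|z|+O(1).
\]
Since $z$ is within $O(1)$ of $[\id,x_1']$, the pair $(x_1',x_2')$ determines $z$ up to $O(1)$ choices.

It remains to count these pairs. By symmetry assume that $|\beta(x_1')|\ge|\beta(x_2')|$. The vertex of $[\id,p_2]$ at level $|\beta(x_1')|$ is then owned by $x_2'$. It lies within $O(1)$ of $\beta(x_1')$, because $d(p_1,p_2)=O(1)$. Thus $x_1'$ determines $x_2'$ up to $O(1)$ choices.

\emph{Step 3: construction of the route.} Let $A_r$ be the set of $x\in A$ such that all points within distance $r$ of $x$ are blocked. By Step 2 and (H5), we have $(1+h)^r|A_r|\le O(1)|A|$. Choose $r=r(\eps)$ so that $|A_r|\le\eps|A|$.

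Let $x\in A\setminus A_r$. There are $z$ with $d(x,z)\le r$ and an index $i$ with $A\cap zU_i=\emptyset$. The function $(\,\cdot\,|zw_i)_z$ is non-decreasing along geodesics from $z$. Hence a geodesic from $x$ to $z$ avoids $zU_i$. As $f_iQ$ is connected and contains $\id$, we can fix once and for all a path from $\id$ to $f_i$ that avoids $\Cc_i$. The route follows the geodesic from $x$ to $z$, then the translate of this path to $y=zf_i$, and then steps to $ys_*$. It has length at most $r+O(1)$ and satisfies (R1).

Suppose that $d(x,Q)\ge r+K_1+2\delta$, and let $q\in Q$ and $w\in z\Cc_i$. By \eqref{convex} we have $(\id|q)_z\ge K_1$. If also $(q|w)_z\ge K_1$, then \eqref{four} would give $\id\in zU_i$, which is impossible because $\id\in A$. Therefore $(q|w)_z<K_1$. This excludes $q=w$, so $y\Cc\subset\Cc$. It also gives $(q|w)_y\le K_1+|f_i|$. Thus (R2) holds when $L$ is large enough.
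\end{proof}

We now estimate the time spent at points without a route. A \emph{scheme} is a division of time, starting at time $0$ under $\bP$ or at time $1$ under $\bP^*$, into consecutive \emph{rounds} separated by stopping times. At the start of each round it is decided, from the past, whether the round is \emph{idle} or is a \emph{trial}. An idle round consists of one step. A trial lasts at least one step, and may last forever. When it ends, it is declared \emph{failed} or \emph{successful} on the basis of the path so far. We require that a successful trial ends at a vertex that had not been visited when the trial began.

At the end of any round, let $I$ be the number of idle rounds so far, and let $F$ be the total duration of the failed trials so far. Let $A$ be the set consisting of the initial position of the scheme, the positions at the ends of all completed rounds, and all vertices visited during failed trials. The interior of a successful trial is not counted in $A$.

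\begin{lemma}\label{idle}
There is a constant $C_1$, which does not depend on the scheme, such that for all $m>0$, with probability at least $1-2e^{-m}$,
\[
I\le C_1(|A|+F+m)\qquad\text{at the end of every round.}
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in(1,1/\rho)$. For a finite set $B$, let $u_B(x)$ be the expectation of $\lambda^\theta$, where $\theta\ge0$ is the first time that simple random walk from $x$ is outside $B$. Then $u_B\ge1$, $u_B=1$ outside $B$, and $u_B$ increases with $B$. For $x\in B$,
\begin{equation}\label{harm}
u_B(x)=\frac\lambda b\sum_{s\in S}u_B(xs),\qquad\text{and hence}\qquad\lambda u_B(xs)\le b\,u_B(x).
\end{equation}
By (H5), the sum over $x\in B$ of the probabilities of $\{\theta>k\}$ is at most $\rho^k|B|$. Therefore
\begin{equation}\label{logsum}
\sum_{x\in B}\log u_B(x)\le\sum_{x\in B}(u_B(x)-1)\le C_0|B|,\qquad C_0=\frac{\lambda-1}{1-\lambda\rho}.
\end{equation}

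Build $A$ one vertex at a time, inserting the vertices of a failed trial in chronological order when that trial ends. Let $u^{(x)}$ be the value of $u_A(x)$ just after the first insertion of $x$. With $X$ the current position, define
\[
H=\frac{u_A(X)}{\prod_{x\in A}u^{(x)}}.
\]
Initially $H=1$. By monotonicity and \eqref{logsum}, we always have $H\ge e^{-C_0|A|}$.

Moving from $x\in A$ to a vertex $x'$, and inserting $x'$, multiplies $H$ by $u_A(x')/u_A(x)$, where $A$ is the set before the insertion. This is true whether or not $x'\in A$. It follows that a successful trial does not increase $H$. By \eqref{harm}, a failed trial of duration $f$ multiplies $H$ by at most $b^f$.

Call an idle round \emph{irregular} if some edge at its starting vertex has been traversed fewer than $M$ times, and let $J$ count these rounds. An irregular round multiplies $H$ by at most $b/\lambda$. Any other idle round is a step of simple random walk, and multiplies $H$ by a factor with conditional mean $1/\lambda$. Thus $\lambda^Ib^{-J-F}H$, indexed by rounds and set to zero if a round never ends, is a non-negative supermartingale. With probability at least $1-e^{-m}$ it never exceeds $e^m$, in which case
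\[
I\log\lambda\le(J+F)\log b+C_0|A|+m.
\]

Let $J'$ count the irregular rounds that use an edge traversed fewer than $M$ times before. Then $J'\le bM|A|$. Each irregular round is of this kind with conditional probability at least $\kappa$, so $\exp(\kappa J/2-J')$ is a supermartingale. With probability at least $1-e^{-m}$ we therefore have $J\le2(bM|A|+m)/\kappa$ throughout. The two bounds prove the lemma.
\end{proof}

Given $L$, call a time $t$ \emph{ready} if there is an $L$-route for $(X_t,R_t)$. We fix one such route, as a function of $(X_t,R_t)$ only. The walk follows it with conditional probability at least $\kappa^L$, and by (R1) it then produces an opening. If $L=L(\eps)$, then Lemma~\ref{routes} applied to $R_n$ gives
\begin{equation}\label{notready}
\big|\{X_t\colon t\le n,\ t\text{ is not ready}\}\big|\le\eps|R_n|\le\eps(n+1).
\end{equation}

\section{Proof of Proposition~\ref{criteria}}

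\begin{lemma}\label{escape}
Under \emph{(D)}, there is $K$ such that
\begin{equation}\label{escD}
\bP^*\big(\Delta=\infty,\ (X_n|q)_\id\le K\text{ for all }n\ge1,\ q\in Q\big)>0.
\end{equation}
Under \emph{(B)}, there are $\alpha,K>0$ such that
\begin{equation}\label{escB}
\bP^*\big(\Delta=\infty,\ d(X_n,q)\ge|q|+\alpha n-K\text{ for all }n\ge1,\ q\in Q\big)>0.
\end{equation}
\end{lemma}

\begin{proof}
Assume (D). As $\overline\Gamma$ has a countable base, there is a closed set $F_0\not\supset\partial\Gamma$ such that the event $E=\{X_n\in F_0\text{ for all }n\}$ has positive probability. Under (B), by (H4), we can intersect $E$ with the event in (B) and still have positive probability, for a suitable $F_0$.

Let $U$ be a neighbourhood of $\xi^+$ whose closure misses $\overline Q$, and let $U'$ be as in (H2). By (H3), there is $g$ with $gF_0\subset U'$. In particular $g\in U'$. Let $\omega$ be the path that steps from $\id$ to $s_*$, follows the ray of Lemma~\ref{cone} into $U'$, and then follows a geodesic to $g$. After time $0$ it stays in $\Cc$.

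By (P3), for some $m$ the event $E'=E\cap\{gX_j\notin\omega\text{ for all }j\ge m\}$ has positive probability. By (P2), with positive $\bP^*$-probability the walk follows $\omega$ and then follows the translate by $g$ of a path in $E'$. Its range is then contained in $\omega\cup U$, so (H1) gives \eqref{escD}. Under (B), these paths also satisfy $|X_n|\ge\alpha n-K'$ for a constant $K'$. Since $d(X_n,q)=|X_n|+|q|-2(X_n|q)_\id$, we obtain \eqref{escB}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criteria}(i)]
Suppose that for some $\eps>0$
\begin{equation}\label{subexp}
\limsup_n\frac1n\log\bP(|X_n|\ge\eps n)=0.
\end{equation}
We show that (B) holds with $\alpha=\eps/2$.

Call $t$ a \emph{record} if $|X_t|>|X_j|$ for all $j<t$. For $K,T\in\N$, let $E_t^{K,T}$ be the event that $t$ is a record and that $|X_{t+j}|\ge|X_t|+\alpha j-K$ for all $j\le T$. On this event, $X_{t+j}\notin R_t$ for $K/\alpha<j\le T$. By (P2),
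\[
\bP(E_t^{K,T}\mid\Fc_t)\le q(K,T):=\kappa^{-K/\alpha-1}\,\bP(|X_j|\ge\alpha j-K\text{ for all }j\le T).
\]
The event $E_t^{K,T}$ belongs to $\Fc_{t+T}$. Apply Azuma's inequality in each residue class modulo $T$. For every $\eta>0$, the probability that $E_t^{K,T}$ holds for more than $(q(K,T)+\eta)n$ times $t\le n$ is then exponentially small in $n$.

By \eqref{subexp}, we can thus find integers $n_m\to\infty$ and deterministic infinite paths $x^{(m)}$ with two properties. First, $|x^{(m)}_{n_m}|\ge\eps n_m$. Second, for all $K,T\le m$, the path $x^{(m)}$ belongs to $E_t^{K,T}$ for at most $(q(K,T)+1/m)n_m$ times $t\le n_m$.

Encode a path $x$ by the sequence
\[
(\eta_t,\zeta_t)=\big(|x_{t+1}|-|x_t|,\ \mathbf 1_{\{t\text{ is a record}\}}\big),\qquad t\ge0,
\]
which takes finitely many values. Shift the code of $x^{(m)}$ by a time chosen uniformly in $\{0,\dots,n_m\}$. Along a subsequence, the resulting laws converge to a stationary law $\mu$. Write $\Sigma_j=\eta_0+\dots+\eta_{j-1}$. We have $\mu(\zeta_0=1)\ge\eps$ and, $\mu$-a.s.\ on $\{\zeta_0=1\}$,
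\begin{equation}\label{maxid}
\zeta_1+\dots+\zeta_j=\max_{0\le i\le j}\Sigma_i\qquad\text{for all }j.
\end{equation}

By the ergodic theorem, $\Sigma_j/j$ converges a.s., and the averages of $(\zeta_j)$ converge to the conditional expectation $\vartheta$ of $\zeta_0$ given the invariant $\sigma$-algebra. Moreover,
\[
\mu(\zeta_0=1,\ \vartheta>\alpha)=\int\vartheta\,\mathbf 1_{\{\vartheta>\alpha\}}\,d\mu\ge\eps-\alpha>0.
\]
On this event, \eqref{maxid} forces $\Sigma_j/j\to\vartheta$. Hence, for some $K$,
\[
c_0:=\mu(\zeta_0=1,\ \Sigma_j\ge\alpha j-K\text{ for all }j)>0.
\]
The second property of the paths $x^{(m)}$ now gives $q(K,T)\ge c_0$ for every $T$. Letting $T\to\infty$ proves (B).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criteria}(ii)]
Lemma~\ref{idle}, for the scheme in which all rounds are idle, gives $\bE|R_n|\ge cn$ for some $c>0$. Take $L=L(1/2)$. By \eqref{notready}, the expected number of ready times $t\le n$ is at least $cn/2$.

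Call an opening \emph{lasting} if the translated path in (P1) belongs to the event in \eqref{escD}. Each ready time is followed within $L$ steps by a lasting opening, with conditional probability bounded away from zero. An opening arises in this way from at most $L$ ready times. Thus the expected number of lasting openings up to time $n+L$ is at least $c'n$.

Let $y$ be the apex of one of them. Since $\id\in yQ$, we have $(X_{n+L}|\id)_y\le K$. By \eqref{near}, the vertex $ys_*$ lies within distance $K+\delta+1$ of a fixed geodesic $[\id,X_{n+L}]$. Different openings give different vertices $ys_*$, because an opening is a first visit. It follows that $\liminf\bE|X_n|/n>0$. So \eqref{conc} fails with $v=0$, and (B) holds by part (i).
\end{proof}

\section{Exponential tails for regenerative times}

Throughout this section we assume (B). All the schemes below have the same form. A round that starts at a time which is not ready is idle. A round that starts at a ready time is a trial. In a trial the walk must first follow the chosen route, and the trial fails at the first deviation from it. If the route is completed, we are at an opening, and the trial continues according to a rule that will be specified.

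We use two versions. The \emph{free} scheme runs under $\bP$ from time $0$. The \emph{confined} scheme runs under $\bP^*$ from time $1$ and is stopped at $\Delta$. The round in which $\Delta$ occurs is called \emph{terminal}, and it counts neither as failed nor as successful. In the confined scheme, if a trial starts within distance $L$ of $Q$, its route is replaced by a shortest path to $Q$. By (R2), every opening that completes a route of the confined scheme therefore satisfies
\begin{equation}\label{nested}
y\Cc\subset\Cc,\qquad(q|w)_y\le L\quad\text{for all }q\in Q,\ w\in y\Cc.
\end{equation}

Suppose that $L=L(\eps)$, that all idle rounds so far started before time $n$, and that there have been $G$ successful trials. An element of $A$ is the current position, the starting point of a completed round, or a vertex reached in a failed trial. There are at most $F$ failed trials. Hence \eqref{notready} gives
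\begin{equation}\label{sizeA}
|A|\le\eps(n+1)+2F+G+1.
\end{equation}

\begin{proposition}\label{exit}
There are $C,c>0$ such that $\bP^*(\Delta=n)\le Ce^{-cn}$ for all $n$.
\end{proposition}

\begin{proof}
Take $\alpha$ and $K$ from \eqref{escB}. Let $V$ be the first $j\ge1$ such that either $X_j\in Q$, or $d(X_j,q)<|q|+\alpha j-K$ for some $q\in Q$. Then $\bP^*(V=\infty)>0$. In particular $V\ge2$, because $X_1=s_*$ is deterministic. Choose $\eps>0$ so small that $\eps'=(7C_1+2)\eps$ satisfies
\begin{equation}\label{epschoice}
\frac\alpha2(1-\eps')>\eps'.
\end{equation}
Put $L=L(\eps)$ and $\pi=\kappa^L\bP^*(V=\infty)$. By dominated convergence,
\[
f(T):=L+\bE^*[V\mathbf 1_{\{V\le T+1\}}]=o(T).
\]
We can therefore fix $T$ with
\begin{equation}\label{Tchoice}
\frac{5f(T)}{\pi T}\le\eps,\qquad\alpha T-K-L\ge\frac\alpha2(T+L).
\end{equation}
In particular $1/T\le\eps$.

Use the confined scheme with the following rule. After the opening, observe the translated path of (P1) for $T$ more steps. The trial fails when this path reaches its time $V$, if $V\le T+1$. Otherwise the trial is successful. A successful trial ends in $y\Cc$, so it ends at a new vertex, as required.

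\emph{Successful trials move away from $Q$.} By \eqref{nested} we have $Q\subset yQ$. The endpoint $w$ of a successful trial thus satisfies $d(w,q)\ge d(y,q)+\alpha T-K$ for all $q\in Q$. So the trial increases the distance from $Q$ by at least $\alpha T-K-L$. By \eqref{Tchoice}, this is at least $\alpha/2$ times its duration.

\emph{Failed trials take little time.} By (P1), each trial does not fail with conditional probability at least $\pi$. At most $n/T+2$ trials that start before time $n$ do not fail. Hence, outside an event of exponentially small probability, at most
\[
N=\lceil2(n/T+2)/\pi\rceil
\]
trials start before time $n$. The contribution of a trial to $F$ is at most $L+T$, and its conditional mean is at most $f(T)$. By Azuma's inequality, the first $N$ trials contribute at most $2Nf(T)$, outside another event of exponentially small probability. For large $n$, we have $2Nf(T)\le\eps n$ by \eqref{Tchoice}.

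\emph{Conclusion.} Exclude these two events, and the exceptional event of Lemma~\ref{idle} with $m=\eps n$. Suppose that $\Delta=n$, with $n$ large, and consider the start of the terminal round. At that time $F\le\eps n$ and $G\le n/T\le\eps n$. By \eqref{sizeA} we get $|A|\le5\eps n$, and hence $I\le7C_1\eps n$. The terminal round lasts at most $L+T$ steps. Therefore at most $\eps'n$ of the first $n$ steps lie outside successful trials. Each of those steps decreases the distance from $Q$ by at most one, so by \eqref{epschoice}
\[
d(X_n,Q)\ge\frac\alpha2(1-\eps')n-\eps'n>0.
\]
This contradicts $\Delta=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regen}]
Set $\eps=1/(12C_1+2)$ and $L=L(\eps)$. We now use the following rule. After its opening, with apex $y$, a trial fails when the walk leaves $y\Cc$, and it lasts forever if the walk never does so. Let $\tau$ be the opening time of the trial that lasts forever in the free scheme, and let $\widehat\tau\ge2$ be the same time in the confined scheme. These times are infinite if there is no such trial. Put $\widehat\bP=\bP^*(\,\cdot\mid\Delta=\infty)$.

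\emph{Tails.} We claim that
\begin{equation}\label{tails}
\bP(\tau>n)+\widehat\bP(\widehat\tau>n)\le Ce^{-cn}.
\end{equation}
In either scheme, a trial fails with conditional probability at most $1-\pi$, where now $\pi=\kappa^L\bP^*(\Delta=\infty)$. By Proposition~\ref{exit}, there is $\theta>0$ such that
\[
\bE^*\big[\exp\big(\theta L+\theta\Delta\mathbf 1_{\{\Delta<\infty\}}\big)\big]\le1+\pi/2.
\]
By (P1), the conditional expectation of $e^{\theta\cdot\text{duration}}\mathbf 1_{\{\text{failure}\}}$ is then at most $1-\pi/2$ for each trial. So the total duration $F_\infty$ of all failed trials has $\theta$-exponential moment at most $\sum_{k\ge0}(1-\pi/2)^k$.

Outside an event of exponentially small probability, we thus have $F_\infty\le\eps n$ and the conclusion of Lemma~\ref{idle} with $m=\eps n$. Suppose in addition that $\tau>n$ or, in the confined scheme, that $\widehat\tau>n$ and $\Delta=\infty$. Then every trial that starts before time $n-L$ fails. Consider the first round that ends at or after time $n-L$. At its end, \eqref{sizeA} holds with $G=0$ and gives $|A|\le4\eps n$ for large $n$. Hence
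\[
n-L\le1+I+F\le1+(6C_1+1)\eps n=1+n/2,
\]
which is false for large $n$. This proves \eqref{tails}.

\emph{Renewal.} Call a finite path $\omega=(\omega_0,\dots,\omega_t)$, with $\omega_0=\id$ and $\omega_1=s_*$, \emph{admissible} if it stays in $\Cc$ after time $0$ and if the confined scheme along $\omega$ completes a route at time $t$. The event $\{\widehat\tau=t\}$ says that $(X_0,\dots,X_t)$ is admissible and that the walk afterwards stays in $X_{t-1}\Cc$. By \eqref{nested}, it implies $\Delta=\infty$. For admissible $\omega$ and any event $E$, property (P1) therefore gives
\begin{equation}\label{renewal}
\begin{aligned}
&\widehat\bP\big(\widehat\tau=t,\ (X_j)_{j\le t}=\omega,\ (X_{t-1}^{-1}X_{t-1+j})_{j\ge0}\in E\big)\\
&\qquad=\bP^*\big((X_j)_{j\le t}=\omega\big)\,\widehat\bP(E).
\end{aligned}
\end{equation}
In the same way, the path $(X_{\tau-1}^{-1}X_{\tau-1+j})_{j\ge0}$ has law $\widehat\bP$ under $\bP$.

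Set $\tau_0=\tau$. Given $\tau_k$, evaluate $\widehat\tau$ on the path $(y_k^{-1}X_{\tau_k-1+j})_{j\ge0}$, and put $\tau_{k+1}=\tau_k-1+\widehat\tau$. Then \eqref{renewal} proves (i), and \eqref{tails} proves (ii).

By \eqref{nested}, the cones $y_k\Cc$ decrease with $k$. For $i<j<k$ we thus have $y_i\in y_{j-1}Q$, $y_j\in y_{j-1}\Cc$ and $y_k\in y_j\Cc$. So the points are distinct, and the second part of \eqref{nested} proves (iii).

\emph{Non-degeneracy.} Let $x\in\Cc$ be the vertex after $s_*$ on the ray of Lemma~\ref{cone}. Let $\omega^j$ be the path that steps from $\id$ to $s_*$ and then makes $j$ round trips between $s_*$ and $x$. By (P2) and (P3), the walk begins with $\omega^j$ with positive $\widehat\bP$-probability. In that case $\widehat\tau$ exceeds the length of $\omega^j$, since no cone opened after time $1$ contains $s_*$.

The future evolution of the scheme along a given continuation depends only on its state. This consists of the range, the position and, if a trial is in progress, the remaining part of the route or the apex. Only finitely many states occur at the ends of the paths $\omega^j$. Choose $j<j'$ with the same state, and choose a continuation that makes $\omega^j$ admissible. The same continuation makes $\omega^{j'}$ admissible. These two paths have the same final apex and different lengths, and both have positive probability in \eqref{renewal}. This proves (iv).
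\end{proof}

\section{Once-Reinforced Random Walks}

\begin{proof}[Proof of Theorem~\ref{orrw}]
ORRW corresponds to
\[
p_a(s,\mathbf n)=\frac{w_a(\mathbf n_s)}{\sum_{s'\in S}w_a(\mathbf n_{s'})},\qquad w_a(0)=1,\quad w_a(k)=a\ \text{ for }k\ge1.
\]
Assumption A holds with $M=1$ and $\kappa=\min(a,1/a)/b$. Denote the law of the walk by $\bP_a$.

Put $r(a,a')=\max(a/a',a'/a)$. We have $p_{a'}\le r(a,a')\,p_a$, and therefore
\begin{equation}\label{density}
\bP_{a'}(E)\le r(a,a')^n\,\bP_a(E)\qquad\text{for }E\in\Fc_n.
\end{equation}
Fix $a$ and $\eps>0$, and let $c$ be the constant in \eqref{conc} for $\bP_a$. If $r(a,a')<e^c$, then \eqref{density} shows that
\[
\bP_{a'}\big(\big||X_n|-v(a)n\big|\ge\eps n\big)\to0.
\]
Hence $|v(a')-v(a)|\le\eps$. So $v$ is continuous, and $\{v>0\}$ is open.

Finally, $\bP_1$ is the law of simple random walk. By (H5) and \eqref{density},
\[
\bP_a(|X_n|\le\eps n)\le\big(r(1,a)\rho\big)^n(b+1)^{\eps n}.
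\]
If $\rho<a<1/\rho$, the right-hand side tends to zero for small $\eps>0$. Thus $v(a)>0$.
\end{proof}

\section{Appendix}

\begin{proposition}\label{append}
Let $(Y_i)_{i\ge1}$ be i.i.d., and let $Z(j,k)=\phi_{k-j}(Y_{j+1},\dots,Y_k)$ for measurable real functions $\phi_m$, with $Z(j,j)=0$. Suppose that $|Z(0,1)|$ has a finite exponential moment, that $\bE[Z(0,k)]/k\to0$, and that for some constant $B$
\begin{equation}\label{defect}
|Z(i,k)-Z(i,j)-Z(j,k)|\le B\qquad\text{a.s., for all }i<j<k.
\end{equation}
Then $\bP(\max_{k\le n}|Z(0,k)|\ge\eps n)$ decays exponentially for every $\eps>0$. Moreover, $\sigma_N^2=\operatorname{Var}(Z(0,N))/N$ converges to some $\sigma_*^2<\infty$ along powers of two, and
\[
\big(n^{-1/2}Z(0,\lfloor nt\rfloor)\big)_{t\ge0}\Rightarrow(\sigma_*W_t)_{t\ge0}.
\]
\end{proposition}

\begin{proof}
By \eqref{defect}, the variable $Z(0,mN)$ differs by at most $mB$ from a sum of $m$ independent copies of $Z(0,N)$. Taking expectations and letting $m\to\infty$ gives $|\bE[Z(0,N)]|\le B$. Choose $N$ with $2B/N<\eps/2$. The first claim then follows from Cram\'er's bound for the complete blocks of length $N$, and from the exponential moment of the last, incomplete block.

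Let $\bar Z=Z-\bE[Z]$, which satisfies \eqref{defect} with $2B$ in place of $B$. For a dyadic interval $D=[i2^j,(i+1)2^j]$, with $j\ge1$ and halves $D'$ and $D''$, put
\[
\psi(D)=\bar Z(D)-\bar Z(D')-\bar Z(D'').
\]
For fixed $j$, these variables are i.i.d., centred and bounded by $2B$. In particular $|\sigma_{2N}-\sigma_N|\le2B/\sqrt{2N}$, so the limit $\sigma_*$ exists.

Let $N=2^r$. For $mN\le n$, split $[0,mN]$ into its maximal dyadic subintervals, and expand each of them down to blocks of length $N$. This gives
\[
\bar Z(0,mN)=\sum_{i=1}^m\bar Z\big((i-1)N,iN\big)+\sum_{j>r}\ \sum_{\substack{D\subset[0,mN]\\|D|=2^j}}\psi(D)+O(B\log(2n)).
\]
By Doob's inequality, the maximum over $m\le n/N$ of the absolute value of the double sum has $L^2$-norm at most
\[
\sum_{j>r}4B\sqrt{n2^{-j}}\le10B\sqrt{n/N}.
\]
For fixed $N$, the incomplete blocks contribute $o(\sqrt n)$ uniformly, in probability. By Donsker's theorem, the first sum, rescaled, converges to $\sigma_NW$. Letting $n\to\infty$ and then $N\to\infty$ completes the proof (Theorem 3.2 of \cite{Bil}).
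\end{proof}

\end{document}
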